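\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{{\mathbf C}{\rm P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{The Wess-Zumino term for a harmonic map\\ to a group of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
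\noindent Let $g$ be a harmonic map from a closed surface to a compact, simply connected, simple Lie group $G$. We show that its energy and Wess-Zumino term are determined by the associated curve in the moduli space of flat connections together with one rational number $N\ge 0$, which vanishes exactly when the Higgs bundle of $g$ is semistable. For a $2$-torus, with no restriction on $g$ or $G$, we prove that the spectral curve is algebraic and give the Wess-Zumino term by abelian integrals. In this case $N=0$ if and only if $g$ is of finite type, and it follows that every harmonic torus in $U(n)$ comes from one of finite type by adding unitons. The corresponding statement inside $Spin(26)$ is false.
\end{abstract}

\section{Introduction}

A smooth map $g$ from a closed oriented surface $\Sigma$ to a compact, simply connected, simple Lie group $G$ has a Wess-Zumino term $\Gamma(g)\in\R/2\pi\Z$, which for a surface in $S^3$ measures the enclosed volume. When $g$ is harmonic it also defines a family of flat connections, and hence a closed curve $\gamma$ in their moduli space. Hitchin \cite{HitWZ} proved that the holonomy of the Chern-Simons line bundle around $\gamma$ is
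\begin{equation}
H(\gamma)=\exp(-i\pi \E-i\Gamma(g)),\qquad \E=\frac{|\beta|^2E}{16\pi},
\label{hitchin}
\end{equation}
where $E$ is the energy and $\beta$ the highest root. To obtain $\Gamma(g)$ from this, one has to find the energy by other means. He did so for $\Sigma=S^2$, and for tori in $SU(2)$, where the hyperelliptic spectral curve of \cite{HitTori} is available. Our aim is to remove the energy from (\ref{hitchin}) in general, and to evaluate $\Gamma(g)$ for all harmonic tori in all the groups $G$.

The later work known to us concerns $SU(2)$. Heller, Heller and Traizet have carried the volume formula over to surfaces of constant mean curvature in $S^3$ and to periodic ones in $\R^3$ (see \cite{HHT} and the references there), and areas are computed from meromorphic potentials in \cite{CHHT}. In higher rank there is an obstacle even for the torus. Burstall, Ferus, Pedit and Pinkall \cite{BFPP} proved that a harmonic torus is of finite type when its Higgs field is semisimple. Burstall \cite{Bur} treated spheres and complex projective spaces, and McIntosh \cite{McI} constructed spectral curves for the latter. But there are harmonic tori which have neither finite type nor finite uniton number \cite{Pac}, and we know of no earlier result giving an algebraic spectral curve for an arbitrary one.

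We first show, in any genus, that the energy splits as
$$\E=R(\gamma)+N(g).$$
Here $R(\gamma)\ge 0$ is a residue which depends only on $\gamma$, and $N(g)\ge 0$ is a rational number, an integer for $SU(n)$ and $Sp(n)$, which vanishes precisely when the Higgs bundle of $g$ is semistable. Thus $\gamma$ determines $\Gamma(g)+\pi N(g)$, and in the semistable case it determines $\Gamma(g)$ itself (Theorem \ref{general}).

For a torus everything can be made explicit. We prove that the eigenvalues of the holonomy always define a compact Riemann surface $S$, carrying two differentials of the second kind $\varphi_j=da_j$ with values in a Cartan subalgebra, and that
$$\Gamma(g)=-\frac{1}{2\pi}\int_0^\pi \Tr(a_1\varphi_2)+\frac{i}{2r}\Res_o\Tr(a_1\varphi_2)-\pi N(g),$$
where $o$ is a point of $S$ over the origin, with ramification index $r$ (Theorem \ref{torus}). The number $N(g)$ is read off from the dimension of the solution space of a linear system, and it is zero if and only if $g$ is of finite type. As a by-product, the two known constructions together give all harmonic tori in $U(n)$: each arises from a map of finite type by adding unitons (Theorem \ref{finite}). One would like $N$ to be an integer for every $G$, and this reduction to take place inside $G$. We end with a torus in $Spin(26)$ for which both statements fail.

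Several of the tools are borrowed. Unitons are due to Uhlenbeck \cite{Uhl}. Their effect on the energy, and their use to reach a semistable Higgs bundle, are due to Valli \cite{Val1,Val2}. Our comparison of semistable models follows Langton's method of elementary modifications \cite{Lan}. The residue we use is the energy studied by Beck, Heller and R\"oser \cite{BHR} for sections of the Deligne-Hitchin twistor space; here it is needed with no irreducibility assumption, since on a torus every flat connection is reducible.

\section{The Wess-Zumino term and Chern-Simons holonomy}

Let $B$ be the Killing form and put $\Tr(XY)=\frac12|\beta|^2B(X,Y)$. In a unitary representation $V$ of $G$ we have $\tr(XY)=d_V\Tr(XY)$, where the integer $d_V$ is the Dynkin index. We use a faithful representation $V=\C^n$ to write elements of $G$ as matrices, so that $\Tr=\tr/d_V$. If $g:\Sigma\to G$ is extended over a $3$-manifold $M$ with boundary $\Sigma$, then
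$$\Gamma(g)=\frac{1}{12\pi}\int_M\Tr(g^{-1}dg)^3\in\R/2\pi\Z.$$

For a piecewise smooth path $a(t)$, $t_0\le t\le t_1$, of flat connections on $\Sigma\times G$, the Chern-Simons integral is
$$I(a)=\frac{1}{4\pi}\int_{t_0}^{t_1}dt\int_\Sigma\Tr(a\wedge\dot a).$$
We need its standard transformation law. Write $a^u=u^{-1}au+u^{-1}du$.

\begin{prp}\label{gauge}
If $u(t)$ is a piecewise smooth path of gauge transformations, then modulo $2\pi$
$$I(a^u)=I(a)+\Big[\Gamma(u)+\frac{1}{4\pi}\int_\Sigma\Tr(du\,u^{-1}\wedge a)\Big]_{t_0}^{t_1}.$$
\end{prp}
\begin{prf}
Put $A=a^u$, $\omega=u^{-1}du$ and $\xi=u^{-1}\dot u$, so that $\dot A=u^{-1}\dot au+d\xi+[A,\xi]$. Since $dA=-A^2$ and $d\omega=-\omega^2$, Stokes' theorem gives
\begin{align*}
\int_\Sigma\Tr(A\wedge\dot A)&=\int_\Sigma\Tr(a\wedge\dot a+du\,u^{-1}\wedge\dot a+\xi A^2),\\
\frac{d}{dt}\int_\Sigma\Tr(du\,u^{-1}\wedge a)&=\int_\Sigma\Tr(du\,u^{-1}\wedge\dot a+\xi A^2-\xi\omega^2).
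\end{align*}
Subtract, and use $4\pi\, d\Gamma(u)/dt=\int_\Sigma\Tr(\xi\omega^2)$.
\end{prf}

Since $G$ is $2$-connected, any two maps $k,u:\Sigma\to G$ can be joined to the constant map, and Proposition \ref{gauge} gives the Polyakov-Wiegmann identity
\begin{equation}
\Gamma(ku)=\Gamma(k)+\Gamma(u)+\frac{1}{4\pi}\int_\Sigma\Tr(du\,u^{-1}\wedge k^{-1}dk).
\label{PW}
\end{equation}
For a path $a$ which runs from $0$ to $k^{-1}dk$, set
$$h(a)=I(a)-\Gamma(k)\in\R/2\pi\Z.$$
Then $e^{ih(a)}$ is the Chern-Simons holonomy of \cite{HitWZ}. If $a^u$ also starts at $0$, then $u(t_0)$ is constant, and Proposition \ref{gauge} and (\ref{PW}) show that $h(a^u)=h(a)$.

We shall need to know that $h$ depends only on the curve in the moduli space. Stabilizers of flat connections can jump and can be disconnected, so we give an argument, using the method of lifting curves in \cite{AKLM}.

\begin{prp}\label{lift}
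Let $a(t)$ and $a'(t)$ be real analytic paths of flat connections, each starting at $0$ and ending at a trivial connection. If they are gauge equivalent for each $t$, then $h(a)=h(a')$.
\end{prp}
\begin{prf}
The holonomies around generators of $\pi_1(\Sigma)$ give two analytic curves $x(t),y(t)$ in a Euclidean space on which $G$ acts orthogonally. They lie in the same orbit for each $t$. This remains so on a slightly larger interval, because invariant polynomials separate orbits. It is enough to find a continuous, piecewise smooth $u(t)\in G$ with $y=ux$, since parallel transport extends it to a path of gauge transformations.

We prove the following for any compact Lie group $K$ in place of $G$. Each $s$ has an interval neighbourhood $J$ such that every solution of $y(t)=ux(t)$ at one point $t\in J\setminus\{s\}$ extends to an analytic solution on $J$. Piecing together finitely many such solutions then gives $u(t)$.

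We use induction on the dimension and the number of components of $K$. The $K$-invariant parts of $x$ and $y$ are equal and can be discarded. If now $x\equiv0$ there is nothing to prove. Otherwise, since $|x|=|y|$, we can divide both curves by the same power of $t-s$ to make $x(s)\neq0$. The curves still lie in the same orbits, and the stabilizer $K'$ of $x(s)$ is a proper subgroup. After acting on $x$ and $y$ by analytic curves in $K$, we may assume that $x(s)=y(s)$ and that both curves lie in a slice at this point. An element of $K$ which takes one point of the slice to another belongs to $K'$, so the inductive hypothesis applies.
\end{prf}

Now fix a conformal structure on $\Sigma$ and let $g$ be harmonic. With $\alpha=g^{-1}dg$, put $\nabla=d+\alpha/2$ and $\Phi=-\alpha^{1,0}/2$. The connections
\begin{equation}
\nabla_\zeta=d+A(\zeta)=\nabla+\zeta^{-1}\Phi-\zeta\Phi^*,\qquad\zeta\in\C^*,
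\label{family}
\end{equation}
are flat, with $A(1)=0$ and $A(-1)=\alpha$. The curve $\gamma$ sends $\theta\in[0,\pi]$ to the gauge equivalence class of the $G$-connection $A(e^{i\theta})$. The energy is $E=-\frac12\int_\Sigma B(\alpha\wedge *\alpha)$, so that
$$\E=\frac{i}{2\pi}\int_\Sigma\Tr(\Phi\wedge\Phi^*).$$
Differentiating with respect to $\theta$ we find
\begin{equation}
\frac{1}{4\pi}\int_\Sigma\Tr(A\wedge\dot A)=-(1-\cos\theta)\,\E .
\label{integrand}
\end{equation}
Integration over $[0,\pi]$ gives Hitchin's formula (\ref{hitchin}), in the form
\begin{equation}
\Gamma(g)=-h(\gamma)-\pi\E .
\label{hol}
\end{equation}

\section{Unitons and semistable models}

Call any family of flat connections $\nabla+\zeta^{-1}\Phi-\zeta\Phi^*$ on a Hermitian vector bundle, with $\nabla$ unitary and $\Phi$ of type $(1,0)$, a {\it harmonic family}. More generally, a {\it germ} on a complex vector bundle $V$ is a family of flat connections
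$$D_\zeta=\zeta^{-1}\Phi+D+\zeta\Psi+\cdots,$$
holomorphic for small $\zeta\ne0$, with $\Phi$ of type $(1,0)$. The bundle has degree zero. With $\db=D^{0,1}$, flatness gives $\db\Phi=0$, so $(V,\db,\Phi)$ is a Higgs bundle. The germ is {\it semistable} if no $\Phi$-invariant holomorphic subbundle has positive degree. Its {\it residue} is
$$\res D=\frac{1}{2\pi i}\int_\Sigma\tr(\Phi\wedge\Psi).$$
A gauge transformation $1+\zeta f_1+\cdots$ fixes $\Phi$ and adds $\db f_1$ to $\Psi^{0,1}$. Hence the residue is invariant under all gauge transformations which are holomorphic and invertible at $\zeta=0$. A harmonic family has non-negative residue, vanishing only when $\Phi=0$, and the family (\ref{family}) in the representation $V$ has residue $d_V\E$.

Let $\nabla_\zeta$ be a harmonic family and $F\subset V$ a $\Phi$-invariant holomorphic subbundle, that is, a {\it uniton}. Let $\Pi$ be the orthogonal projection onto $F$, and put
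$$U=\Pi+\zeta\Pi^\perp,\qquad\tilde\nabla_\zeta=U^{-1}\nabla_\zeta U.$$

\begin{prp}[\cite{Uhl,Val1}]\label{uniton}
The family $\tilde\nabla_\zeta$ is harmonic, and $\res\tilde\nabla=\res\nabla-\deg F$. Its Higgs bundle has $V/F$ as an invariant subbundle, with quotient $F$.
\end{prp}
\begin{prf}
On $F\oplus F^\perp$ we have, with $\sigma$ of type $(0,1)$,
$$\nabla=\begin{pmatrix}\nabla'&\sigma\\-\sigma^*&\nabla''\end{pmatrix},\qquad\Phi=\begin{pmatrix}\Phi'&\phi\\0&\Phi''\end{pmatrix}.$$
Conjugating by $U$ produces a harmonic family with
$$\tilde\nabla=\begin{pmatrix}\nabla'&\phi\\-\phi^*&\nabla''\end{pmatrix},\qquad\tilde\Phi=\begin{pmatrix}\Phi'&0\\-\sigma^*&\Phi''\end{pmatrix}.$$
Flatness says that the curvature of $\nabla$ is $\Phi\wedge\Phi^*+\Phi^*\wedge\Phi$. Taking the trace over $F$, we obtain
$$\deg F=\frac{i}{2\pi}\int_\Sigma\big(\tr(\phi\wedge\phi^*)-\tr(\sigma^*\wedge\sigma)\big)=\res\nabla-\res\tilde\nabla.$$
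\end{prf}

If $\nabla_\zeta$ comes from a harmonic map $g:\Sigma\to U(n)$, then $\tilde\nabla_\zeta$ comes from $g(\Pi-\Pi^\perp)$, and the uniton $F^\perp$ reverses the operation.

Whenever the family is not semistable we can choose $\deg F>0$. Since the residue stays non-negative, we reach a semistable harmonic family after finitely many steps $F_1,\dots,F_l$, as in \cite{Val2}. We call this a {\it reduction} of $\nabla_\zeta$. To compare reductions we need some control over parallel sections.

\begin{prp}\label{parallel}
{\rm (i)} For any germ there are families of sections, holomorphic in a disc about $\zeta=0$, which form a basis of the $D_\zeta$-parallel sections for each small $\zeta\neq0$.

{\rm (ii)} For a harmonic family, and all but finitely many $\zeta_0\in\C^*$, each parallel section at $\zeta_0$ is the value of a family of parallel sections which is polynomial in $\zeta$. So is the value at $0$ of any family of parallel sections holomorphic near $0$.
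\end{prp}
\begin{prf}
The operators $T(\zeta)=(\zeta D_\zeta^{1,0},D_\zeta^{0,1})$, from the Sobolev space $H^1$ to $L^2$, are holomorphic in $\zeta$, including at $\zeta=0$. The second component is elliptic, so $T(\zeta_0)$ has finite-dimensional kernel $K$ and closed range $Y$. Near $\zeta_0$ we can solve the $Y$-component of $T(\zeta)s=0$ for the $K^\perp$-component of $s$. This identifies $\ker T(\zeta)$, holomorphically, with the kernel of a holomorphic family of maps $K\to Y^\perp$. Composing with a projection of finite rank which preserves the generic rank changes the kernel only on a discrete set.

The sheaf $\mathcal K$ of holomorphic families of solutions is thus locally the kernel of a holomorphic matrix in one variable. It is therefore locally free of finite rank, and spans $\ker T(\zeta)$ outside a discrete set. Its sections are smooth by elliptic regularity. This proves (i).

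For a harmonic family the operators $(\nabla_\zeta^{1,0},\zeta^{-1}\nabla_\zeta^{0,1})$ extend $\mathcal K$ over $\infty$ in the same way, giving a vector bundle on $\CP^1$. For large $k$ the bundle $\mathcal K(k\infty)$ is generated by its global sections, and these are polynomials in $\zeta$. This proves (ii).
\end{prf}

A {\it model} of $\nabla_\zeta$ is a germ which is gauge equivalent to $\nabla_\zeta$ for each small $\zeta\ne0$. Nothing is assumed about how the equivalence depends on $\zeta$. A reduction is a semistable model.

\begin{prp}\label{models}
All semistable models of a harmonic family have the same residue.
\end{prp}
\begin{prf}
Let $(V,\nabla_\zeta)$ now denote a reduction, and let $(V',D_\zeta)$ be any semistable model. Proposition \ref{parallel}(i), applied to $\Hom(V',V)$, gives a holomorphic family $f=f_0+\zeta f_1+\cdots$ with $\nabla_\zeta f=fD_\zeta$ and $\det f\not\equiv0$. We use induction on the order of vanishing of $\det f$ at $\zeta=0$.

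The leading term $f_0$ is a morphism between semistable Higgs bundles of degree zero. Its image sheaf has degree $\ge0$, and the subbundle $F$ which the image generates has degree $\le 0$. So the image is $F$, and $\deg F=0$. If $F=V$, then $f$ is invertible at $\zeta=0$ and the residues agree.

Otherwise, transform $\nabla_\zeta$ by the uniton $F$. By Proposition \ref{uniton} the residue does not change. The new Higgs bundle is semistable, being an extension of semistable Higgs bundles of degree zero. Since $\Pi^\perp f_0=0$, the family $U^{-1}f=\Pi f+\zeta^{-1}\Pi^\perp f$ is holomorphic. It intertwines $D_\zeta$ with $\tilde\nabla_\zeta$, and the order of its determinant is smaller by $\rk V-\rk F$.
\end{prf}

\section{Harmonic maps from a surface of any genus}

Let $g:\Sigma\to G$ be harmonic. For a representation $V$ of $G$, let $R_V$ be the residue of a semistable model of the family (\ref{family}) on $\Sigma\times V$.

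\begin{prp}\label{index}
There is a number $R\ge0$ such that $R_V=d_VR$ for every $V$.
\end{prp}
\begin{prf}
Tensor products of semistable Higgs bundles are semistable \cite{Sim}. So direct sums, tensor products, and symmetric and exterior squares of reductions are semistable models in the corresponding representations. The Higgs field of a reduction is trace-free, since unitons preserve $\tr\Phi$. Hence $R_V$ is additive in $V$, and
$$R_{V\otimes W}=R_V\dim W+R_W\dim V,\qquad R_{S^2V}-R_{\Lambda^2V}=4R_V.$$
Thus $V\mapsto R_V$ is a derivation at the identity of the ring of characters, and an eigenvector with eigenvalue $4$ for the operation $\chi(x)\mapsto\chi(x^2)$. The completion of the complexified ring at the identity is the power series ring on the basic invariant polynomials of $\lie g$, and the operation multiplies an invariant of degree $k$ by $2^k$. As $G$ is simple, exactly one basic invariant is quadratic. The eigenspace is therefore one-dimensional, and it contains $V\mapsto d_V$.
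\end{prf}

We define $N(g)=\E-R$. By Proposition \ref{uniton}, any reduction in any representation satisfies
\begin{equation}
d_VN(g)=\deg F_1+\dots+\deg F_l .
\label{degrees}
\end{equation}

\begin{thm}\label{general}
Let $g:\Sigma\to G$ be a harmonic map from a compact Riemann surface, with associated curve $\gamma$. Then $R$ depends only on $\gamma$, and
$$\E=R(\gamma)+N(g),\qquad\Gamma(g)=-h(\gamma)-\pi R(\gamma)-\pi N(g).$$
Moreover
\begin{itemize}
\item $N(g)\ge0$, with equality if and only if the Higgs bundle of $g$, in one or equivalently any faithful representation, is semistable;
\item $R(\gamma)=0$ if and only if $g$, as a map to $U(n)$, is obtained from a constant map by adding unitons;
\item $mN(g)$ is an integer, where $m=1$ for $SU(n)$ and $Sp(n)$, $m=2$ for $Spin(n)$ and $G_2$, $m=6$ for $F_4$ and $E_6$, $m=12$ for $E_7$ and $m=60$ for $E_8$;
\item if $g':\Sigma\to G$ is harmonic with the same curve $\gamma$, then $N(g)-N(g')$ is an integer and $\Gamma(g)-\Gamma(g')=\pi(N(g)-N(g'))$.
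\end{itemize}
\end{thm}
\begin{prf}
Suppose $g$ and $g'$ have the same curve. Apply Proposition \ref{parallel}(ii) to the bundle of homomorphisms between the two families, at a generic point of the upper unit semicircle. We get a polynomial intertwiner which is invertible at that point, and hence for all but finitely many $\zeta$. The two families therefore have the same models, and so the same $R$. The formula for $\Gamma$ now follows from (\ref{hol}).

The first item follows from (\ref{degrees}), because a reduction has no steps exactly when the family is semistable. If $R=0$, a reduction has zero Higgs field and so comes from a constant map. Conversely, if $g$ is obtained from a constant by adding unitons, the trivial family is a semistable model. The third item is (\ref{degrees}) for a representation of Dynkin index $m$: the defining one for a classical group, and the smallest one for an exceptional group.

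For the last item, the two families are gauge equivalent for $\theta\in[0,\pi]$. By analyticity of the invariant polynomials of the holonomy, they are so for all real $\theta$. Proposition \ref{lift} on $[0,2\pi]$ and (\ref{integrand}) give $2\pi\E(g)=2\pi\E(g')$ modulo $2\pi$, so $N(g)-N(g')\in\Z$. The relation between the Wess-Zumino terms follows.
\end{prf}

\begin{rmk}
On $S^2$ the trivial family is always a model, so $R=0$ and $N=\E$, and we recover the formula $\Gamma=\pi\E$ of \cite{HitWZ}. In general $R$ can be calculated from any semistable germ with the right holonomy. The germ need not be unitary on the circle, or even defined there.
\end{rmk}

\section{Harmonic maps from a $2$-torus}

Let $\Sigma=\C/(\Z+\tau\Z)$, with $\mathrm{Im}\,\tau>0$ and coordinate $z=x_1+\tau x_2$. The canonical bundle is trivial, and this allows us to put a semistable germ into constant form.

\begin{prp}\label{normal}
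A semistable germ on a torus is equivalent, by a gauge transformation holomorphic and invertible at $\zeta=0$, to
$$d+\zeta^{-1}P(\zeta)\,dz+Q(\zeta)\,d\bar z,$$
where $P$ and $Q$ are commuting matrices, holomorphic near $\zeta=0$ and independent of $z$. Its residue is $(\bar\tau-\tau)\tr(P(0)Q'(0))/2\pi i$.
\end{prp}
\begin{prf}
Let $F$ be the maximal destabilizing subbundle of the holomorphic bundle $V$. There is no non-zero holomorphic map $F\to V/F$, so $F$ is preserved by the endomorphism $\Phi/dz$. Hence $V$ is semistable as a vector bundle.

By Atiyah's classification \cite{At}, $V$ is a direct sum of bundles $L\otimes J$, where $\deg L=0$ and $J$ is an indecomposable iterated extension of trivial line bundles, unique in each rank. So we may take $\db=d^{0,1}+Q_0\,d\bar z$, with $Q_0$ a constant matrix in Jordan form. We can arrange that distinct eigenvalues of $Q_0$ define non-isomorphic line bundles. This means that no difference of eigenvalues is an eigenvalue of $\partial_{\bar z}$ on a non-constant Fourier mode. Consequently $\partial_{\bar z}+\mathrm{ad}\,Q_0$ is invertible on matrix functions with mean zero.

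Consider the holomorphic map
$$(\xi,Q)\mapsto(1+\xi)Q(1+\xi)^{-1}-(\partial_{\bar z}\xi)(1+\xi)^{-1},$$
with $\xi\in H^3$ of mean zero, $Q$ constant, and values in $H^2$. Its derivative at $(0,Q_0)$ is $(\xi,\dot Q)\mapsto\dot Q-\partial_{\bar z}\xi-[Q_0,\xi]$, which is an isomorphism. The inverse function theorem gives a gauge transformation $1+\xi(\zeta)$ which takes $D_\zeta^{0,1}$ to $d^{0,1}+Q(\zeta)d\bar z$. It is smooth by elliptic regularity.

In this gauge write $D^{1,0}_\zeta=d^{1,0}+\zeta^{-1}P\,dz$. Flatness is the equation $\partial_{\bar z}P+[Q,P]=0$. For small $\zeta$ the operator $\partial_{\bar z}+\mathrm{ad}\,Q(\zeta)$ is still invertible on functions of mean zero, so $P$ is constant in $z$ and commutes with $Q$. Finally, $\int_\Sigma dz\wedge d\bar z=\bar\tau-\tau$.
\end{prf}

A harmonic torus is of {\it finite type} \cite{BFPP} if it has a polynomial Killing field. This is a $\nabla_\zeta$-parallel Laurent polynomial $\xi(\zeta)$, with values in $\lie g$ on the unit circle and vanishing at $1$, whose lowest coefficient is a prescribed non-zero multiple $c\,\Phi/dz$. Constant maps are included.

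It is equivalent to ask for a polynomial family $\eta(\zeta)$ of parallel endomorphisms of $V$ with $\eta(0)dz=\Phi$. Indeed, $\xi$ gives such an $\eta$ after multiplication by a monomial. Given $\eta$, project it orthogonally to $\lie g\otimes\C$ and, for $k>\deg\eta$, define $\xi$ on the circle by
$$\xi=(\zeta^{-1}-2+\zeta)\big(c\zeta^{-k}\eta-(c\zeta^{-k}\eta)^*\big).$$

\begin{thm}\label{finite}
A harmonic map from a $2$-torus to $G$ or to $U(n)$ is of finite type if and only if its Higgs bundle is semistable. Every harmonic map from a $2$-torus to $U(n)$ is obtained from one of finite type by adding finitely many unitons.
\end{thm}
\begin{prf}
In the semistable case, the matrix $P(\zeta)$ of Proposition \ref{normal} is a holomorphic family of parallel endomorphisms with $P(0)dz=\Phi$. Proposition \ref{parallel}(ii), applied to $\End V$, replaces it by a polynomial family.

Conversely, suppose $\eta$ is given. The connections $\nabla_\zeta-\zeta^{-1}\eta\,dz$ are flat and have no pole at $\zeta=0$. There they define a holomorphic connection on $(V,\db)$. The second fundamental form of the maximal destabilizing subbundle $F$ is a holomorphic map $F\to V/F$, and so vanishes. Then $F$ has a flat connection, so $\deg F=0$ and $V$ is semistable.

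For the last statement, take a reduction and reverse its steps.
\end{prf}

Next we give a formula for $N(g)$ which does not require finding a reduction.

\begin{prp}\label{count}
For all but finitely many holomorphic line bundles $L$ of degree zero, $d_VN(g)$ is the dimension of the space of sequences $s_1,s_2,\dots$ of smooth sections of $V\otimes L$, with only finitely many non-zero terms, such that
$$\db s_k=\Phi^*s_{k+1}\qquad(k\ge1).$$
\end{prp}
\begin{prf}
Let $V=V_0,\dots,V_l$ be the stages of a reduction. Let $C_j$ be the complex of formal power series
$$\nabla_\zeta^{0,1}:\Omega^0(V_j\otimes L)[[\zeta]]\to\Omega^{0,1}(V_j\otimes L)[[\zeta]].$$
Since $V_l$ is a semistable bundle of degree zero, $\db$ is invertible on $V_l\otimes L$ for all but finitely many $L$. For these $C_l$ is acyclic.

The map $U$ embeds $C_j$ in $C_{j-1}$. The quotient is the Dolbeault complex of $(V_{j-1}/F_j)\otimes L$, which has Euler characteristic $-\deg F_j$. By (\ref{degrees}), $C_0$ has Euler characteristic $-d_VN$. Also $C_0[\zeta^{-1}]\cong C_l[\zeta^{-1}]$ is acyclic. So $H^0(C_0)=0$, and $H^0(C_0[\zeta^{-1}]/C_0)\cong H^1(C_0)$ has dimension $d_VN$. Its elements are the polar parts $\sum\zeta^{-k}s_k$ annihilated by $\db-\zeta\Phi^*$ modulo power series.
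\end{prf}

We turn to the spectral curve. Let $\lie t\subset\lie g$ be a Cartan subalgebra, which we take to consist of diagonal matrices.

\begin{prp}\label{diag}
There are real analytic functions $a_1,a_2:\R\to\lie t$, vanishing at $0$, such that $A(e^{i\theta})$ is gauge equivalent to $a_1(\theta)dx_1+a_2(\theta)dx_2$ for every $\theta$.
\end{prp}
\begin{prf}
The holonomies $h_1(\theta),h_2(\theta)\in G$ commute, and equal $1$ at $\theta=0$. By Rellich's theorem \cite[II.6]{Kato}, an analytic family of Hermitian matrices has analytic eigenvalues and eigenprojections. Apply this to a generic real combination of the real and imaginary parts of $h_1$ and $h_2$. We obtain analytic orthogonal projections $\Pi_1(\theta),\dots,\Pi_p(\theta)$ and analytic functions $y_j:\R\to\R^p$, with $y_j(0)=0$, such that
$$h_j=\exp(-X_j),\qquad X_j=i\sum_ky_{jk}\Pi_k.$$
We may assume that the pairs of functions $(y_{1k},y_{2k})$ are distinct. For small $\theta$, $X_j=-\log h_j$ lies in $\lie g$, and so it does for all $\theta$.

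The space $Y_\theta=\{y\in\R^p:i\sum y_k\Pi_k(\theta)\in\lie g\}$ is the Lie algebra of a closed subgroup of $U(1)^p$, so there are only countably many possibilities for it. One of them, $Y$, occurs for uncountably many $\theta$. By analyticity, $y_j(\theta)\in Y\subset Y_\theta$ for all $\theta$. In particular $Y$ contains a vector $y$ with distinct coordinates.

The curve $i\sum y_k\Pi_k(\theta)$ in $\lie g$ has constant eigenvalues. Only finitely many adjoint orbits have given eigenvalues, so the curve stays in one orbit. Hence for each $\theta$ an element of $G$ conjugates every $\Pi_k(\theta)$ to $\Pi_k(0)$, and so conjugates $X_j$ to $a_j=i\sum y_{jk}(\theta)\Pi_k(0)$. All the $a_j(\theta)$ lie in one abelian subalgebra of $\lie g$, which we may conjugate into $\lie t$.
\end{prf}

Choose any such $a_1,a_2$, and regard $\mu_j=\exp a_j$ as germs of holomorphic functions of $\zeta=e^{i\theta}$ at $\zeta=1$. Our main result is the following.

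\begin{thm}\label{torus}
Let $g$ be any harmonic map from a $2$-torus to $G$. The Riemann surface of the germ $(\mu_1,\mu_2)$ completes to a compact Riemann surface $S$, a finite branched cover of $\CP^1$. The forms $\varphi_j=da_j$ are differentials of the second kind on $S$, with values in $\lie t\otimes\C$, periods in the kernel of $\exp$, and poles only over $0$ and $\infty$. If $o\in S$ is any point over $0$ and $r$ is its ramification index, then
\begin{align}
\E&=\frac{1}{2\pi ir}\Res_o\Tr(a_1\varphi_2)+N(g),\label{energy}\\
\Gamma(g)&=-\frac{1}{2\pi}\int_0^\pi\Tr(a_1\varphi_2)+\frac{i}{2r}\Res_o\Tr(a_1\varphi_2)-\pi N(g).\label{gamma}
\end{align}
The integral is taken along $\theta\in[0,\pi]$ with $a_1(0)=0$, and any local primitive $a_1$ of $\varphi_1$ may be used in the residue. The number $N(g)$ is given by Proposition \ref{count}, and vanishes if and only if $g$ is of finite type.
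\end{thm}
\begin{prf}
The diagonal entries of $(\mu_1,\mu_2)$ are the joint eigenvalues of the inverse holonomies of $\nabla_\zeta$, which are commuting holomorphic matrices on $\C^*$. Commuting matrices can be made simultaneously triangular over the field of convergent Puiseux series, which is algebraically closed. So near each point of $\C^*$ the joint eigenvalues are convergent Puiseux series, with finite non-zero limits.

Near $\zeta=0$ we may compute the holonomy from a semistable model in the form of Proposition \ref{normal}. Make $P$ and $Q$ triangular in the same way, with diagonal entries $p_k$ and $q_k$, which are bounded Puiseux series. The joint eigenvalues are the exponentials of
\begin{equation}
\zeta^{-1}p_k+q_k,\qquad\tau\zeta^{-1}p_k+\bar\tau q_k\qquad(k=1,\dots,n).
\label{puiseux}
\end{equation}
A similar description holds near $\infty$, because the holonomy at $1/\bar\zeta$ is the inverse adjoint of that at $\zeta$.

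By compactness of $\CP^1$, the joint eigenvalues are therefore locally holomorphic outside a finite set. The germ $(\mu_1,\mu_2)$ continues along every path avoiding that set, with at most $n!$ determinations at each point. The resulting finite covering completes to a compact surface $S$. On $S$ the $\mu_j$ are holomorphic and invertible except over $0$ and $\infty$, and there, by (\ref{puiseux}), they have single-valued meromorphic logarithms. This gives the stated properties of $\varphi_j=\mu_j^{-1}d\mu_j$.

Near $o$ the entries of $(a_1,a_2)$ are the pairs (\ref{puiseux}), in some order and up to additive constants. Modulo differentials of meromorphic functions we then have
$$\tr(a_1\,da_2)=(\bar\tau-\tau)\,\zeta^{-1}\sum_kp_k\,dq_k=(\bar\tau-\tau)\tr(PQ')\,\frac{d\zeta}{\zeta}.$$
For the second equality, note that a $\zeta$-dependent change of basis alters $Q'$ by a term $[X,Q]$, and that $\tr(P[X,Q])=0$ since $P$ and $Q$ commute. The form $d\zeta/\zeta$ has residue $r$ at $o$. So by Proposition \ref{normal},
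$$\Res_o\tr(a_1\varphi_2)=2\pi ir\,d_VR,$$
which is (\ref{energy}).

By Proposition \ref{lift} we can calculate $h(\gamma)$ from the path $a=a_1dx_1+a_2dx_2$. This ends at $k^{-1}dk$, where $k=k_1k_2$ and $k_j=\exp(x_ja_j(\pi))$. Each $k_j$ factors through a circle, so $\Gamma(k_j)=0$, and (\ref{PW}) gives $\Gamma(k)=-\Tr(a_1(\pi)a_2(\pi))/4\pi$. Hence
$$h(\gamma)=\frac{1}{4\pi}\int_0^\pi\Tr(a_1da_2-a_2da_1)+\frac{1}{4\pi}\Tr(a_1(\pi)a_2(\pi))=\frac{1}{2\pi}\int_0^\pi\Tr(a_1\varphi_2).$$
Now (\ref{gamma}) follows from (\ref{hol}) and (\ref{energy}). The last assertion combines Theorems \ref{general} and \ref{finite}.
\end{prf}

\begin{rmk}
Suppose that a family (\ref{family}) of flat connections is trivial at $\zeta=1$ and $\zeta=e^{i\theta_0}$, with $A(1)=0$ and $A(e^{i\theta_0})=g^{-1}dg$. For $SU(2)$ this includes surfaces of constant mean curvature in $S^3$. Integrating (\ref{integrand}) over $[0,\theta_0]$, the same proofs give
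$$\Gamma(g)=-h(\gamma)-(\theta_0-\sin\theta_0)(R+N).$$
On a torus $R$ is the same residue as before, and $h(\gamma)=\frac{1}{2\pi}\int_0^{\theta_0}\Tr(a_1\varphi_2)$.
\end{rmk}

\section{Examples}

\subsection{The group $SU(2)$}

Let $w$ be a local coordinate at $o$, and suppose the first diagonal entry of $\varphi_j$ is $(c_jw^{-2}+b_j+\cdots)dw$. For a torus of finite type, (\ref{energy}) becomes
$$E=32\pi\E=-\frac{32i}{r}(c_2b_1-c_1b_2).$$
The cases $r=1$ and $r=2$ are the non-conformal and conformal energy formulae of \cite{HitWZ}, and (\ref{gamma}) is then the hyperelliptic formula given there.

A holomorphic map $f$ of degree $k$ onto a great $2$-sphere has trivial holonomy, so $R=0$ and $N=k$. Combine it with any harmonic torus $g_0$ in $SU(2)$ to get a map $(g_0,f)$ to $SU(2)\times SU(2)\subset SU(4)$ (compare \cite{CP}). The curve $\gamma$ is independent of $f$, while $\Gamma$ changes with the parity of $k$. So the term $\pi N$ cannot be dropped, even when the holonomy is non-trivial.

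\subsection{A torus with $N=1/2$}

The example below was suggested by the fractional Chern-Simons invariants of commuting triples \cite{BFM}. We construct a semistable unitary family with constant coefficients, and add a uniton of degree $-1$ which makes it real.

\begin{thm}\label{half}
There is a harmonic map from the square torus to $Spin(26)$ with $N=1/2$. No harmonic map of finite type to $Spin(26)$ has the same curve $\gamma$.
\end{thm}
\begin{prf}
Let $\Sigma=\C/\Z[i]$, and consider the rational functions
$$b(t)=t^2\,\frac{25t^4+11}{11t^4+25},\qquad v(t)=630\,\frac{(1+i)+(1-i)t^2}{t(25t^4+11)}.$$
Then $b$ is an even Blaschke product of degree $6$, and $v$ is odd. Put $t_0=(3+4i)/5$. We have $b=1$ at $\pm1,\pm t_0,\pm\bar t_0$, and $b=-1$ at $i$ times these points. The values of $v$ are
$$\begin{array}{c|cccccc}
t&1&t_0&\bar t_0&i&it_0&i\bar t_0\\ \hline
v&35&-21(3-4i)&3(3+4i)&35&3(3-4i)&-21(3+4i)
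\end{array}$$
so that $v\in1+2\Z[i]$ wherever $b=\pm1$. On the unit circle, both $bv$ and $\bar v$ are boundary values of holomorphic functions on the disc which vanish at $0$.

Let $\mathcal H\subset L^2(S^1)$ be the Hardy space and let $K=\mathcal H\ominus b\mathcal H$. This is the $6$-dimensional space of polynomials of degree $\le5$ divided by $11t^4+25$. The orthogonal decomposition $L^2=\bigoplus_{k\in\Z}b^kK$ identifies $L^2$ with the $K$-valued functions of $\zeta=b$. Multiplication by $v$ commutes with $b$, so it becomes a matrix function $M(\zeta)$. Since $bv$ and $\bar v$ preserve $\mathcal H$,
$$M=\zeta^{-1}M_1+M_0,\qquad M^*=M_0^*+\zeta M_1^*.$$
These two matrices commute. Evaluating elements of $K$ at the six points of $b^{-1}(\pm1)$ shows that the eigenvalues of $M(\pm1)$ are the values of $v$ there. Write $K=\C\cdot1\oplus K'$, where $K'$ consists of the functions vanishing at $0$. Since $bv$ and $\bar v$ vanish at $0$, both $M_1$ and $M_0^*$ map $K$ into $K'$.

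For $\epsilon\in\{0,1,i,1+i\}$, let $L_\epsilon$ be the complexified flat real line bundle with holonomy $(-1)^{\mathrm{Re}(\epsilon\omega)}$ along $\omega\in\Z[i]$. These are the four line bundles of order at most two. Put $W=\bigoplus L_\epsilon$, and on the summand $L_\epsilon\otimes K$ of $V_0=W\otimes K$ take the connections
\begin{equation}
d+\frac{\pi i}{2}\big(\epsilon M\,dz+\bar\epsilon M^*d\bar z\big).
\label{const}
\end{equation}
This is a harmonic family of rank $24$. It is semistable, because its holomorphic bundle is an iterated extension of line bundles of degree zero. At $\zeta=\pm1$ the constant form in (\ref{const}) contributes the holonomy $(-1)^{\mathrm{Re}(\epsilon\omega)}$, which cancels that of $L_\epsilon$. So the family is trivial at both points. The subbundle $W\otimes K'$ is holomorphic, has degree zero and contains the image of the Higgs field, and the quotient is the holomorphic bundle $W$.

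Let $Z$ be a non-split extension of a line bundle of degree $1$ by $\mathcal O$. By \cite{At}, $\End Z\cong W$. The determinant is a non-degenerate holomorphic quadratic form on $\End Z$. The $L_\epsilon$ are distinct and self-dual, so this form is diagonal, and after rescaling the summands it is the complexified metric of $W$. Thus $\ell=\Hom(Z,\mathcal O)\subset W$ is an isotropic holomorphic subbundle of rank $2$ and degree $-1$, and its Hermitian orthogonal complement is $\bar\ell$. Transform $V_0$ by the uniton
$$F=(W\otimes K')\oplus\ell,\qquad\deg F=-1.$$
The new harmonic family $V_1$ is trivial at $\zeta=\pm1$ and has $V_0$ as a semistable model. Its residue exceeds that of $V_0$ by $1$.

We claim that $V_1$ is real. Regard $\zeta$-dependent sections of $V_0$ as sections of $W\otimes L^2$, and define
$$(Cf)(t)=b(t)\,\overline{f(-t)},$$
using the real structure of $W$. Since $b$ is even, $C$ is an antiunitary involution with $Cb=b^{-1}C$. The form in (\ref{const}) is multiplication by $\pi i\,\mathrm{Re}(\epsilon v\,dz)$, which commutes with $C$ because $v$ is odd. The map $U$ identifies the $\zeta$-independent sections of $V_1$ with the sections of
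$$(W\otimes K')\oplus(\ell\cdot1)\oplus(\bar\ell\cdot b).$$
Now $C$ preserves $K'=t\mathcal H\cap b\,\overline{t\mathcal H}$, and interchanges the other two summands. So $C$ induces a real structure on $V_1$ which is independent of $\zeta$, and parallel for every $\zeta$ on the unit circle.

The family $V_1$ therefore comes from a harmonic map $\Sigma\to SO(24)$. Add a homomorphism $\Sigma\to SO(2)$, chosen so that the resulting map to $SO(26)$ is trivial on $\pi_1$, and lift to $Spin(26)$. The extra summand has constant coefficients and is semistable. In the vector representation we thus have $d_VN=1$ and $d_V=2$, so $N=1/2$. By Theorem \ref{general}, any harmonic map to $Spin(26)$ with the same $\gamma$ has $N\in\frac12+\Z$. By Theorem \ref{finite} it is not of finite type.
\end{prf}

The inclusion $Spin(26)\subset Spin(n)$ preserves $N$, so the value $m=2$ in Theorem \ref{general} is best possible for all $n\ge26$. We have not determined which denominators occur for the smaller spin groups or for the exceptional groups. The formulae of Theorems \ref{general} and \ref{torus} hold for those groups regardless.

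\begin{thebibliography}{99}

\bibitem{AKLM} D.~Alekseevsky, A.~Kriegl, M.~Losik and P.~W.~Michor, Lifting smooth curves over invariants for representations of compact Lie groups, {\it Transform. Groups} {\bf 5} (2000), 103--110.

\bibitem{At} M.~F.~Atiyah, Vector bundles over an elliptic curve, {\it Proc. London Math. Soc.} {\bf 7} (1957), 414--452.

\bibitem{BHR} F.~Beck, S.~Heller and M.~R\"oser, Energy of sections of the Deligne-Hitchin twistor space, arXiv:1903.02497.

\bibitem{BFM} A.~Borel, R.~Friedman and J.~W.~Morgan, Almost commuting elements in compact Lie groups, {\it Mem. Amer. Math. Soc.} {\bf 157} (2002).

\bibitem{Bur} F.~E.~Burstall, Harmonic tori in spheres and complex projective spaces, {\it J. Reine Angew. Math.} {\bf 469} (1995), 149--177.

\bibitem{BFPP} F.~E.~Burstall, D.~Ferus, F.~Pedit and U.~Pinkall, Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras, {\it Ann. of Math.} {\bf 138} (1993), 173--212.

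\bibitem{CHHT} S.~Charlton, L.~Heller, S.~Heller and M.~Traizet, Minimal surfaces and alternating multiple zetas, arXiv:2407.07130.

\bibitem{CP} N.~Correia and R.~Pacheco, Adding a uniton via the DPW method, arXiv:0712.1551.

\bibitem{HHT} L.~Heller, S.~Heller and M.~Traizet, The enclosed volume for periodic constant mean curvature surfaces, arXiv:2601.14935.

\bibitem{HitTori} N.~J.~Hitchin, Harmonic maps from a 2-torus to the 3-sphere, {\it J. Differential Geom.} {\bf 31} (1990), 627--710.

\bibitem{HitWZ} N.~J.~Hitchin, The Wess-Zumino term for a harmonic map, arXiv:math/0008038.

\bibitem{Kato} T.~Kato, {\it Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Lan} S.~G.~Langton, Valuative criteria for families of vector bundles on algebraic varieties, {\it Ann. of Math.} {\bf 101} (1975), 88--110.

\bibitem{McI} I.~McIntosh, A construction of all non-isotropic harmonic tori in complex projective space, {\it Internat. J. Math.} {\bf 6} (1995), 831--879.

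\bibitem{Pac} R.~Pacheco, On harmonic tori in compact rank one symmetric spaces, {\it Differential Geom. Appl.} {\bf 27} (2009), 352--361.

\bibitem{Sim} C.~T.~Simpson, Higgs bundles and local systems, {\it Publ. Math. IH\'ES} {\bf 75} (1992), 5--95.

\bibitem{Uhl} K.~Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral model), {\it J. Differential Geom.} {\bf 30} (1989), 1--50.

\bibitem{Val1} G.~Valli, On the energy spectrum of harmonic 2-spheres in unitary groups, {\it Topology} {\bf 27} (1988), 129--136.

\bibitem{Val2} G.~Valli, Harmonic gauges on Riemann surfaces and stable bundles, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 6} (1989), 233--245.

\end{thebibliography}
\end{document}
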